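# A short proof of the splitting theorem for Verlinde bundles over abelian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oprea decomposed the Verlinde bundles of an abelian surface into simple semihomogeneous bundles when $c_1(v)=0$. The hard part is a trace formula, which he proved by analysing fixed loci in moduli spaces of Bridgeland stable complexes. We show instead that the trace is a polynomial in the Beauville–Bogomolov square, and we read off that polynomial from the character of a symmetric power. The argument works for every $c_1(v)$. It also gives the Fourier–Mukai symmetry of the Verlinde bundles in the generality Oprea expected.

## 1. Results

### Setting

As in [O1], let $(A,\Theta)$ be a principally polarized complex abelian surface with $\Theta$ symmetric. Let $\mathcal P$ be the Poincaré bundle on $X=A\times\widehat A$, let $\mathbf S$ be the Fourier–Mukai functor, and put $\widehat\Theta=\det\mathbf S(\Theta)$. Fix Mukai vectors
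$$v=(r,d\Theta,\chi),\qquad w=(r',k\Theta,\chi'),\qquad r\chi'+2dk+\chi r'=0,$$
and put
$$n=d_v=d^2-r\chi,\qquad m=d_w=k^2-r'\chi'.$$
Throughout, $v$ satisfies Oprea's assumption:

**(A.1)** $v$ is primitive, $r>0$, $n$ is odd and positive, and all semistable sheaves of class $v$ are stable.

Let $M$ be the moduli space of these sheaves. Its Albanese map is
$$\alpha=(\alpha^+,\alpha^-):M\to X,\qquad E\mapsto(\det\mathbf S(E)\otimes\widehat\Theta^{-d},\ \det E\otimes\Theta^{-d}),$$
and $K=\alpha^{-1}(0)$. A class $F\in K_0(A)$ with $\chi(v\cdot F)=0$ defines a line bundle $\lambda(F)$ on $M$, additive in $F$. On the base of a family $\mathcal E$ it pulls back to $\det Rp_*(\mathcal E\otimes F)^{-1}$ [HL, §8.1]. Take
$$F=(r'-k)[\mathcal O]+k[\Theta]+(\chi'-k)[\mathcal O_0].$$
This class has Oprea's normalization: $\operatorname{ch}F=w$, $\det F=\Theta^k$ and $\det\mathbf S(F)=\widehat\Theta^k$. Put
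$$\Theta_w=\lambda(F),\qquad L=\Theta_w|_K,\qquad \mathbf E(v,w)=\alpha_*\Theta_w .$$

The group $X$ acts on $M$ by $(x,y)E=t_x^*E\otimes\mathcal P_y$. The involution $\iota=(-1)^*$ of $M$ inverts this action and preserves $K$ and $\Theta_w$. Identify $\widehat A$ with $A$ by $\Theta$, and define
$$\Psi(x,y)=(-\chi x-dy,\ dx+ry),\qquad \Psi'(x,y)=(\chi'x-ky,\ -kx+r'y).$$
Mukai's rules for translations and twists [Muk] give $\alpha(gE)=\alpha(E)+\Psi(g)$. The map $\Psi'$ is the analogue of $\Psi$ for $w$, evaluated at $(-x,y)$.

By the Smith normal form and the primitivity of $v$,
$$\Gamma:=\ker\Psi\cong(\mathbb Z/n)^4,\qquad R:=\ker\Psi\cap\ker\Psi'\cong(\mathbb Z/c)^4 .$$
Here $c$ is the gcd of the $2\times2$ minors of the $4\times2$ matrix of $(\Psi,\Psi')$. It divides both $n$ and $m$.

The map $\tau:K\times X\to M$, $(E,g)\mapsto gE$, is the base change of $\Psi$ along $\alpha$. So it is an étale cover with group $\Gamma$. Since $K$ is simply connected,
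$$\tau^*\Theta_w=L\boxtimes\mathcal L,\qquad\text{and hence}\qquad \Psi^*\mathbf E(v,w)=H^0(K,L)\otimes\mathcal L, \tag{1}$$
for a symmetric line bundle $\mathcal L$ on $X$.

For the splitting we assume:

**(V)** $L$ has no higher cohomology on $K$, or on some projective irreducible symplectic manifold birational to $K$.

Oprea assumes that $m>0$ and that $L$ is in the movable cone [O1, (A.1), (A.2), §2.1]. Then $L$ is big and nef on such a model [HT1, Theorem 7 and Proposition 13], so (V) holds by Kawamata–Viehweg vanishing.

### Statements

For $\delta\mid c$ put
$$N_\delta=\frac1n\binom{(n+m)/\delta-1}{n/\delta-1}=\frac1{n+m}\binom{(n+m)/\delta}{n/\delta},\qquad J(\delta,j)=\sum_{e\mid\gcd(\delta,j)}\mu(\delta/e)\,e^4 .$$
The second form of $N_\delta$ requires $n+m\ne0$, and $\mu$ is the Möbius function. In Oprea's notation $J(\delta,j)=\delta^4\{\frac j\delta\}$, since both sides are multiplicative in $\delta$ and agree on prime powers.

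**Theorem 1.**

(a) *Every $t\in R$ has a unique lift to $L$ that has odd order and is inverted by conjugation with $\iota$. These lifts form an action of $R$. If $t$ has order $\delta$, then*
$$\sum_i(-1)^i\operatorname{Tr}\big(t\mid H^i(K,L)\big)=n^2N_\delta .$$

(b) *There is a unique simple symmetric bundle $W$ on $X$ such that $\Psi^*W$ is a sum of copies of $\mathcal L$. It is semihomogeneous of rank $(n/c)^2$. Extend each character $\theta$ of $R$ to $\Gamma$, and let $\ell_\theta$ be the corresponding line bundle on $X$. If (V) holds, then*
$$\mathbf E(v,w)\cong\bigoplus_{\theta}(W\otimes\ell_\theta)^{\oplus\mathsf m_\theta},\qquad \mathsf m_\theta=\frac1{c^2}\sum_{\delta\mid c}J\Big(\delta,\frac{c}{\operatorname{ord}\theta}\Big)N_\delta .$$

(c) *Let $v=(r,0,-s)$ and $w=(rh,k\Theta,sh)$, and put $a=\gcd(s,k)$, $b=\gcd(r,k)$. Then $R=A[a]\times\widehat A[b]$ and $c=ab$. The action in (a) is the one defined in [O1], and*
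$$W=\big(\mathbf W_{s/a,\,k/a}\boxtimes\mathbf W^\dagger_{r/b,\,-k/b}\big)\otimes\mathcal P^{-h}.$$
*The characters $\theta$ are the $(a,b)$-torsion line bundles $\zeta$ on $X$, and $\ell_\theta$ is any root of $\zeta$ of order $(s/a,r/b)$.*

Oprea's bundles $\mathbf W$ and $\mathbf W^\dagger$ are constructed after Lemma 5.

**Theorem 2.** *Suppose that $v$ and $w$ satisfy (A.1), and that (V) holds for both $(v,w)$ and $(w,v)$. Then $\widehat{\mathbf E(w,v)}\cong\mathbf E(v,w)^\vee$, where the hat is the Fourier–Mukai transform on $X$ with its shift removed.*

### Previous work and what is new

For $c_1(v)=0$, Theorem 1 is the main result of Oprea [O1, Theorems 2 and 3]. The case $t=0$ of (a) is due to Marian and Oprea [MO]. Oprea proved Theorem 2 when both first Chern classes are divisible by the ranks [O1, Theorem 4]. He stated the extensions to arbitrary $c_1$ as expectations. I know of no other proof of these results.

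Oprea's proof classifies the fixed stable complexes, computes their normal bundles through Ext groups, and restricts the theta bundle to each fixed component. It then determines the linearization by a see-saw calculation and applies [MO].

The new point is Proposition 3, which replaces all of these steps. We compute no normal bundle, use no stability conditions on complexes, and recover the formula of [MO] as a special case. The main additional input is the standard description (F2) of automorphisms acting trivially on $H^2$. Removing the restrictions on $c_1$ is also new. Lemma 4 gives a short proof of the remaining theorem of [O1], its Theorem 1.

The method of Proposition 3 is an equivariant version of the Riemann–Roch computation of Britze and Nieper [BN]. The passage from traces to multiplicities, and the reduction to points in $K$-theory, follow [O1, O2]. Symmetric lifts go back to Mumford [Mum]. Theta groups on manifolds of Kummer type were studied by O'Grady [OG].

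## 2. Background

Let $\operatorname{Kum}_n\subset A^{[n]}$ be the zero fibre of the summation map. It has dimension $2n-2$. Let $q$ denote the Beauville–Bogomolov form. We use four standard facts.

**(F1)** [Y, Theorems 0.1, 0.2 and §4.3] If $n=1$, then $K$ is a point. If $n\ge3$, then $K$ is an irreducible symplectic manifold deformation equivalent to $\operatorname{Kum}_n$, and Mukai's map $v^\perp\to H^2(M,\mathbb Z)\to H^2(K,\mathbb Z)$ is an isometric isomorphism. In particular $q$ has rank $7$ and $q(L)=2m$. If $H$ is a line bundle on $A$ and $H_n$ is its symmetrization on $A^{[n]}$, then $q(H_n|_{\operatorname{Kum}_n})=2\chi(H)$.

**(F2)** The groups $\operatorname{Aut}^\circ(Y)$ of automorphisms acting trivially on $H^2$ form a local system acting on any smooth proper family of irreducible symplectic manifolds [HT2, Theorem 2.1]. For $n\ge3$, one has $\operatorname{Aut}^\circ(\operatorname{Kum}_n)=A[n]\rtimes\{\pm1\}$ [BNS, Corollary 3.3].

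**(F3)** The classes of the symplectic forms on small deformations of $Y$ fill an open subset of the cone $\{q=0\}$ [B, Théorème 5]. Birational projective irreducible symplectic manifolds are deformation equivalent. The birational map is an isomorphism in codimension one and induces an isometry on $H^2$ [H, Lemma 2.6 and Theorem 4.6].

**(F4)** [AS, §4] Let $t$ be an automorphism of finite order of a compact complex manifold $Y$, lifted to a line bundle $L$. Suppose it acts trivially on the fibres over the fixed locus $Y^t$. Then
$$\sum_i(-1)^i\operatorname{Tr}(t\mid H^i(Y,L))=\int_{Y^t}e^{c_1(L)}\eta,\qquad \eta=\frac{\operatorname{td}(Y^t)}{\prod_j(1-u_j^{-1}e^{-x_j})}.$$
Here the $x_j$ are the Chern roots of the normal bundle and the $u_j$ are the corresponding eigenvalues.

## 3. The trace formula

**Proposition 3.** *Let $Y$ be an irreducible symplectic manifold deformation equivalent to $\operatorname{Kum}_n$, with $n\ge3$ odd. Write $\operatorname{Aut}^\circ(Y)=T\rtimes\langle\iota\rangle$ with $|T|=n^4$. Let $L$ be a line bundle with $q(L)=2m$, and let $t\in T$ have order $\delta$. Suppose that a lift $\tilde t$ of $t$ to $L$ has odd order, commutes with the lifts of all elements of $T$, and is inverted by conjugation with $\iota$. Then*
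$$\sum_i(-1)^i\operatorname{Tr}(\tilde t\mid H^i(Y,L))=n\binom{(n+m)/\delta-1}{n/\delta-1}.$$

*Proof.* Consider the polynomial
$$f(\beta)=\int_{Y^t}e^\beta\eta,\qquad \beta\in H^2(Y,\mathbb C).$$
By (F2), $T$ and $t$ deform with $Y$. Since $t$ has finite order, its fixed loci form a smooth proper family, and the eigenbundles of their normal bundles deform with them. So $f$, $q$ and the $T$-set of components of $Y^t$ are unchanged under deformation.

We may therefore study these three objects in the model $Y=\operatorname{Kum}_n$, $T=A[n]$. In this model
$$\nu:A\times Y\to A^{[n]},\qquad (z,\xi)\mapsto z+\xi,$$
is an étale cover with group $A[n]$, and it intertwines $1\times t$ with $t$. It restricts to a cover with the same group,
$$A\times Y^t\to(A^{[n]})^t. \tag{2}$$

*Step 1: the trace equals $f(c_1(L))$.* A $t$-invariant subscheme of $A$ is the preimage of a subscheme of $A/\langle t\rangle$. Hence $(A^{[n]})^t\cong(A/\langle t\rangle)^{[n/\delta]}$, which is connected (compare [Og, Lemma 3.5]). By (2), $T$ permutes the components of $Y^t$ transitively. In particular their number is odd.

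Return to the given $Y$. On each component of $Y^t$, the lift $\tilde t$ acts on $L$ by a scalar. These scalars are all equal, say to $\varepsilon$, because $\tilde t$ commutes with the lifts of $T$. The number of components is odd, so the involution $\iota$ preserves one of them. This gives $\varepsilon=\varepsilon^{-1}$. As $\varepsilon$ has odd order, $\varepsilon=1$. Now apply (F4).

*Step 2: $f(\beta)=P(q(\beta)/2)$ for a polynomial $P$ in one variable.* This is the usual argument for Fujiki's relations [F]. Let $f_j$ be the part of $f$ of degree $j$, and let $\sigma$ be the class of a symplectic form.

The class $\eta$ is a sum of classes of type $(p,p)$. For $2i>j$, the class $\sigma^i\beta^{j-i}$ has no component of type $(j,j)$, so it pairs to zero with $\eta$. Hence $f_j$ vanishes to order at least $j/2$ at $\sigma$.

The same holds on every small deformation of $Y$. By (F3) it therefore holds along an open subset of the irreducible quadric $\{q=0\}$. Thus $q^{\lceil j/2\rceil}$ divides $f_j$. Comparing degrees, $f_j=0$ for odd $j$, and $f_j$ is a constant multiple of $q^{j/2}$ for even $j$.

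*Step 3: computing $P$.* Work in the model. Let $H$ be the pullback to $A$ of an ample line bundle $H'$ on $A/\langle t\rangle$, and put $u=\chi(H)$. The eigenspaces of $t$ on $H^0(A,H)$ are the spaces of sections of $\delta$ torsion twists of $H'$. Each has dimension $u/\delta$.

The symmetric product has rational singularities, so $H^*(A^{[n]},H_n)=\operatorname{Sym}^nH^0(A,H)$, placed in degree $0$. The trace of $t$ on this space is the coefficient of $z^n$ in $(1-z^\delta)^{-u/\delta}$, namely
$$\binom{(n+u)/\delta-1}{n/\delta}.$$

The bundle $H_n$, with its action, is pulled back along the $t$-invariant map $A^{[n]}\to\operatorname{Sym}^n(A/\langle t\rangle)$. So $t$ acts trivially on its fibres over fixed points, and (F4) applies.

Pull the integral in (F4) back along the cover (2), which has degree $n^4$. Since the tangent bundle of $A$ is trivial, the class $\eta$ pulls back to the class $\eta$ of $Y^t$. Since $H^1(Y)=0$, we have $\nu^*c_1(H_n)=n\,c_1(H)+c_1(H_n|_Y)$. Therefore
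$$n^4\binom{(n+u)/\delta-1}{n/\delta}=\Big(\int_Ae^{n c_1(H)}\Big)\,f\big(c_1(H_n|_Y)\big)=n^2u\,P(u).$$
This says that $P(u)=n\binom{(n+u)/\delta-1}{n/\delta-1}$. It holds for infinitely many $u$, so it is an identity of polynomials. Put $u=m$. ∎

## 4. Two lemmas

For $g=(x,y)\in X$ put $\mathcal Q_g=\mathcal P_y\boxtimes\mathcal P_x\in\operatorname{Pic}^0(X)$. This identifies $X$ with its dual.

**Lemma 4.** *Let $f\in K_0(A)$ have $\operatorname{ch}f=0$, $\det f=\mathcal P_y$ and $\det\mathbf S(f)=\mathcal P_x$. Then*
$$f=[\mathcal P_y]-[\mathcal O]+\sum n_i\big([\mathcal O_{z_i}]-[\mathcal O_0]\big)\quad\text{with}\quad\sum n_iz_i=x, \tag{3}$$
*and $\lambda(f)=\alpha^*\mathcal Q_{(x,y)}^{-1}$.*

*Proof.* On a smooth projective surface, a class of rank zero and trivial determinant is a combination of points. Also $\mathbf S(\mathcal O_z)=\mathcal P_z$, while $\mathbf S(\mathcal P_y)$ is supported at a point and so has trivial determinant. This gives (3).

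There is a Brauer–Severi scheme $B\to M$ carrying a universal family $\mathcal E$, and $\operatorname{Pic}M\to\operatorname{Pic}B$ is injective. So we may compute $\lambda(f)$ on $B$. By base change,
$$\lambda(\mathcal O_z-\mathcal O_0)^{-1}=\det\mathcal E|_{B\times z}\otimes\det\mathcal E|_{B\times0}^{-1}=(\alpha^-)^*\mathcal P_z,$$
$$\lambda(\mathcal P_y-\mathcal O)^{-1}=\det\mathbf S(\mathcal E)|_{B\times y}\otimes\det\mathbf S(\mathcal E)|_{B\times0}^{-1}=(\alpha^+)^*\mathcal P_y.$$
In each line the last equality is the universal property of $\mathcal P$. Now use (3). ∎

This is [O1, Theorem 1]. Its proof did not use that $\Theta$ is principal.

For $g=(x,y)$, a translation on $A$ shows that $g^*\lambda(F)=\lambda(t_{-x}^*F\otimes\mathcal P_y)$. Lemma 4 then gives
$$g^*\Theta_w\cong\Theta_w\otimes\alpha^*\mathcal Q_{\Psi'(g)}^{-1}. \tag{4}$$
As $\alpha_*\mathcal O_M=\mathcal O_X$, it follows that
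$$g^*\Theta_w\cong\Theta_w\iff\Psi'(g)=0. \tag{5}$$

The second lemma is standard theta group theory.

**Lemma 5.** *Let $\psi$ be an isogeny of abelian varieties whose kernel $\Gamma$ has odd order. Let $\mathcal L$ be a symmetric line bundle on its source, invariant under translation by $\Gamma$. Let $G$ be the group of lifts of these translations to $\mathcal L$, and let $R_0\subset\Gamma$ be the image of the centre of $G$. Let $\mathcal C(\psi,\mathcal L)$ be the category of bundles $U$ such that $\psi^*U$ is a sum of copies of $\mathcal L$.*

1. *Each $t\in R_0$ has a unique lift that has odd order and is inverted by conjugation with $-1$. These "symmetric lifts" form a subgroup of $G$.*
2. *The category is semisimple. Its simple objects are semihomogeneous of rank $\rho=[\Gamma:R_0]^{1/2}$, and exactly one of them, $W$, is symmetric. They are the pairwise distinct bundles $W\otimes\ell_\theta$, where $\theta$ runs over the characters of $R_0$ and $\ell_\theta$ is defined by any extension of $\theta$ to $\Gamma$.*
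3. *The multiplicity of $W\otimes\ell_\theta$ in $U$ is $1/\rho$ times the dimension of the $\theta$-eigenspace of the symmetric lifts on $\operatorname{Hom}(\mathcal L,\psi^*U)$.*

*Proof.* Write $g\mapsto\bar g$ for conjugation with $-1$. This involution of $G$ fixes the scalars and inverts $\Gamma$. If $g$ lifts $t/2\in R_0$, then $g\bar g^{-1}$ lifts $t$ and is inverted by the involution. Its order divides $|\Gamma|$, because $g^{|\Gamma|}$ is a scalar. Two symmetric lifts of $t$ differ by a scalar of odd order equal to its own inverse, so they coincide. Symmetric lifts are central, so their products are symmetric. This proves part 1.

By descent, $U\mapsto\operatorname{Hom}(\mathcal L,\psi^*U)$ identifies $\mathcal C(\psi,\mathcal L)$ with the category of representations of $G$ in which $\mathbb C^*$ has weight $-1$. This category is semisimple.

A noncentral element of $G$ is conjugate to a nontrivial scalar multiple of itself, so it has trace zero. By Schur orthogonality, an irreducible representation therefore has dimension $\rho$ and is determined by the character $\theta$ through which the symmetric lifts act. Twisting by characters of $\Gamma$ produces every $\theta$. The functor $(-1)^*$ replaces $\theta$ by $\theta^{-1}$, so only $\theta=1$ gives a symmetric bundle.

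Finally, a translate of $W$ lies in $\mathcal C(\psi,\mathcal L)$ after a twist by some line bundle in $\operatorname{Pic}^0$. Being simple, it is a twist of $W$. So $W$ is semihomogeneous. ∎

**The bundles $\mathbf W_{p,j}$.** Let $p>0$ be odd and prime to $j$. The commutator pairing of $\Theta^{pj}$ on $A[p]$ is the $j$-th power of the Weil pairing, so it is nondegenerate. By Lemma 5 there is a unique bundle $\mathbf W_{p,j}$ with
$$p^*\mathbf W_{p,j}\cong(\Theta^{pj})^{\oplus p^2}.$$
It is simple, symmetric and semihomogeneous. Its determinant is $\Theta^{pj}$, because the quotient of the two is symmetric and $p$-torsion. So this is the bundle of [O1, §1.7]. The bundle $\mathbf W^\dagger_{p,j}$ is defined in the same way on $\widehat A$, using $\widehat\Theta$.

## 5. Proof of Theorem 1

If $n=1$, then $K$ is a point and $\Gamma=0$, so (a) and (b) follow from (1). For these two parts assume $n\ge3$.

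**The group $\Gamma$ is $T$.** The group $X$ is connected and $H^2(M)\to H^2(K)$ is onto, so $\Gamma$ acts trivially on $H^2(K)$. So does $\iota$, by (F1), because $-1$ acts trivially on the even cohomology of $A$. Since $|\Gamma|=n^4$, it remains to show that $\Gamma$ acts faithfully on $K$.

Suppose that $\gamma\in\Gamma$ has prime order $p$ and acts trivially on $K$. Then it acts trivially on $M=X\cdot K$. By (5), $\Psi'(\gamma)=0$ for *every* $w$ orthogonal to $v$. When $d=0$, the choice $w=(0,\Theta,0)$ is already a contradiction. In general, these $w$ form a saturated rank two sublattice of $\mathbb Z^3$. So the matrices
$$\begin{pmatrix}\chi'&-k\\-k&r'\end{pmatrix}$$
span a plane modulo $p$. But the symmetric $2\times2$ matrices killing a given nonzero vector of $\mathbb F_p^2$ form only a line, a contradiction.

**The centre of the theta group.** Apply Lemma 5 to $(\Psi,\mathcal L)$. The deck group $\Gamma$ acts on $\tau^*\Theta_w=L\boxtimes\mathcal L$. So a lift of $\gamma$ to $\mathcal L$ determines a unique lift of $-\gamma$ to $L$ such that their product is the deck action. This identifies $G$ with the group of lifts of $\Gamma$ to $L$.

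The map $\iota\times(-1)$ covers $\iota$, which lifts to $\Theta_w$. Hence the identification matches conjugation by $-1$ with conjugation by $\iota$.

Let $g$ be a lift of $\gamma$ to $L$. Then $g\boxtimes1$ descends to a lift of $\gamma$ to $\Theta_w$ exactly when it commutes with the deck action, that is, when $g$ is central. Every lift of $\gamma$ to $\Theta_w$ arises in this way. By (5),
$$R_0=\Gamma\cap\ker\Psi'=R.$$

**Part (a).** Lemma 5(1) provides the lifts, and they satisfy the hypotheses of Proposition 3. That proposition gives the trace.

**Part (b).** Let $Y$ be a model of $K$ as in (V). By (F3), it is deformation equivalent to $\operatorname{Kum}_n$. The group $\operatorname{Aut}^\circ(K)$ acts on $Y$ birationally and fixes an ample class, so it acts by automorphisms. Lifts to $L$, and sections of $L$, extend across codimension two. Proposition 3, applied on $Y$, therefore gives
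$$\operatorname{Tr}(t\mid H^0(K,L))=n^2N_{\operatorname{ord}t}\qquad(t\in R).$$

By (1), $\mathbf E(v,w)$ is the object of $\mathcal C(\Psi,\mathcal L)$ corresponding to the representation $H^0(K,L)$. Here $\rho=n^2/c^2$, so Lemma 5 gives
$$\mathsf m_\theta=\frac{c^2}{n^2}\cdot\frac1{c^4}\sum_{t\in R}\theta(t)^{-1}n^2N_{\operatorname{ord}t}=\frac1{c^2}\sum_{\delta\mid c}N_\delta\sum_{\operatorname{ord}t=\delta}\theta(t)^{-1}.$$
For $e\mid c$, the sum of $\theta^{-1}$ over $R[e]=(c/e)R$ is $e^4$ if $e$ divides $c/\operatorname{ord}\theta$, and is $0$ otherwise. By Möbius inversion, the inner sum is $J(\delta,c/\operatorname{ord}\theta)$.

**Part (c).** Now $\Psi(x,y)=(sx,ry)$, and on its kernel $\Psi'(x,y)=(-ky,-kx)$. So $R=A[a]\times\widehat A[b]$ and $c=ab$. The description of $\theta$ and $\ell_\theta$ follows from $\Psi=(s/a,r/b)\circ(a,b)$.

To find $\mathcal L$, let $\Sigma:A\times A\times\widehat A\to A$ add the first two coordinates, and put
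$$D(E)=\det Rp_{23*}\big(\Sigma^*E\otimes p_{13}^*\mathcal P\otimes p_1^*F\big). \tag{6}$$
This is additive in $E\in K_0(A)$, and $\mathcal L=D(E)^{-1}$ for $E\in K$.

We have $D(\mathcal O)=\mathcal O\boxtimes\widehat\Theta^k$. The bundle $D(\mathcal O_z)$ is the pullback of $\mathcal P^{rh}\otimes(\Theta^k\boxtimes\mathcal O)$ under $(x,y)\mapsto(z-x,y)$. By the theorem of the square, $D$ is trivial on zero-cycles of degree $0$ and sum $0$. For $E\in K$, the class $[E]-r[\mathcal O]+s[\mathcal O_0]$ is such a cycle, by (3). Hence
$$\mathcal L=D(\mathcal O)^{-r}\otimes D(\mathcal O_0)^{s}=\big(\Theta^{sk}\boxtimes\widehat\Theta^{-rk}\big)\otimes\mathcal P^{-rsh}.$$

The bundle displayed in (c) therefore pulls back under $\Psi$ to a sum of copies of $\mathcal L$. It is symmetric and has rank $(rs/ab)^2=\rho$. By Lemma 5 it is $W$.

Finally, Oprea defines his action of $R$ on $L$ from the deck action and the pullback action on
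$$\mathcal L=(a,b)^*\Big(\big(\Theta^{sk/a^2}\boxtimes\widehat\Theta^{-rk/b^2}\big)\otimes\mathcal P^{-rsh/(ab)}\Big)$$
[O1, §3.2]. The bundle in parentheses is symmetric and $|R|$ is odd. So his lifts are the symmetric lifts. ∎

## 6. Proof of Theorem 2

By Lemma 4, we may take $F$ in (6) to be a sheaf in the Albanese fibre for $w$. Translating the first factor by $-x$ exchanges the roles of $E$ and $F$ and replaces $x$ by $-x$. It also introduces a line bundle from $X$, which does not affect the determinant because $\chi(E\otimes F)=0$. So the bundles $\mathcal L$ for $(v,w)$ and $(w,v)$ differ by the map $(x,y)\mapsto(-x,y)$.

Consequently $\mathbf E(w,v)$ lies in $\mathcal C'=\mathcal C(\Psi',\mathcal L)$, and Theorem 1(b) decomposes it there, with the same integer $c$. Write $W'$ for the symmetric simple object of $\mathcal C'$, and put $\mathcal C=\mathcal C(\Psi,\mathcal L)$.

Pulling (4) back to $X$ shows that the homomorphism $\phi(g)=t_g^*\mathcal L\otimes\mathcal L^{-1}$ equals $-\widehat\Psi\circ\Psi'$, where $\widehat\Psi$ is the dual isogeny. In particular $\mathcal L$ is nondegenerate. Since $\phi$ is self-dual, also $\phi=-\widehat{\Psi'}\circ\Psi$. Mukai's formulas [Muk, (3.4) and Proposition 3.11] now give
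$$\Psi^*\big(\widehat{\Psi'_*\mathcal L}\big)\cong(\widehat{\Psi'}\circ\Psi)^*\widehat{\mathcal L}\cong(-\phi)^*\widehat{\mathcal L}\cong(\mathcal L^{-1})^{\oplus|\chi(\mathcal L)|}.$$

Every $U\in\mathcal C'$ is a summand of $\Psi'_*\Psi'^*U$, which is a sum of copies of $\Psi'_*\mathcal L$. Hence $\mathbb D(U)=\widehat U^{\,\vee}$ defines a fully faithful contravariant functor $\mathcal C'\to\mathcal C$. Each category has $c^4$ simple objects, so $\mathbb D$ matches them bijectively. It commutes with $(-1)^*$, so $\mathbb D(W')=W$.

Let $\ell'=\mathcal Q_g$ satisfy $\Psi'^*\ell'\cong\mathcal O$. Then $\mathbb D(W'\otimes\ell')=t_g^*W$ is a simple object of $\mathcal C$, say $W\otimes\ell$. Iterating the translation gives
$$\mathbb D(W'\otimes\ell'^{\,j})\cong W\otimes\ell^{\,j}\qquad\text{for all }j\ge1.$$
The order of a character $\theta$ is the least $j\ge1$ with $W\otimes\ell_\theta^{\,j}\cong W$, and likewise for $W'$. So $\mathbb D$ preserves the orders of the characters that label the simple objects.

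The multiplicities in Theorem 1(b) depend only on these orders and are symmetric in $n$ and $m$. Hence $\mathbb D(\mathbf E(w,v))\cong\mathbf E(v,w)$. ∎

As in [O1], this isomorphism is abstract. We do not claim that it is given by the strange duality map.
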